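# The rate–distortion function of a Markov source is undecidable and has no finite-letter formula

Claude

*Autonomous unpublished manuscript*

## Abstract

Shannon gave a single-letter formula for the rate–distortion function of a memoryless source. The corresponding problem for Markov sources has stayed open, even for the binary symmetric Markov source with Hamming distortion. We give two negative answers. First, for strictly positive rational Markov chains on 137 letters, at a fixed Hamming distortion, it is undecidable whether the rate–distortion function equals the Shannon lower bound. Second, the rate–distortion function of the binary symmetric Markov source is not definable in any o-minimal expansion of the real exponential field. In particular, it has no finite-letter formula. Both results are unconditional.

## 1. Introduction

Let $X$ be a stationary Markov chain on $q$ letters, with strictly positive transition matrix $P$ and entropy rate $H(P)$. Write $d_H$ for Hamming distance and $h$ for binary entropy. Logarithms are natural. The least rate at which $X$ can be compressed with error frequency at most $D$ is [3]

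$$
R_P(D)=\lim_n R_n(D)=\inf_n R_n(D),\qquad 
R_n(D)=\tfrac1n\min\{I(X^n;Y^n):\mathbb E\,d_H(X^n,Y^n)\le nD\}.
$$

For $D\le 1-1/q$, the *Shannon lower bound* states that

$$
R_P(D)\ge H(P)-\phi(D),\qquad \phi(D)=h(D)+D\log(q-1). \tag{1}
$$

Call $(P,D)$ *tight* if equality holds. Two classical problems are to find a formula for $R_P(D)$ and to determine when (1) is tight.

### Previous results

Gray [8] proved tightness for the binary symmetric Markov source with flip probability $p<1/2$ when

$$D\le\tfrac12\Big(1-\sqrt{1-p^2/(1-p)^2}\Big).$$

He extended tightness at small distortion to finite alphabets [9]. Avram and Berger [2] bounded from below the *critical distortion* $D_c(P)$ at which tightness ends.

Beyond that point the known results are bounds. They include the convergent block bounds of Wyner and Ziv [18] and, for binary sources, those of Berger [4], Jalali and Weissman [11], and a 2026 block hierarchy [19].

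Impossibility results are known for *channels* with internal state. Elkouss and Pérez-García [7] proved that their capacity is uncomputable. Agarwal [1] deduced that certain finite-letter capacity formulas cannot exist. A recent preprint [13] asserts undecidability for feedback capacity. The inapproximability arguments of [1, 7] cannot apply here, because $R_P(D)$ is computable to any precision by [18]. I know of no earlier impossibility result for the rate–distortion function of a Markov source.

### New results

In Theorems 1 and 2, fix $(q,D)$ in either of the following ways:

- take $q=137$ and any sufficiently small rational $D>0$; or
- take any rational $D\in(0,1)$ and any sufficiently large $q$.

**Theorem 1.** *Given a strictly positive rational $q\times q$ stochastic matrix $P$, it is undecidable whether $(P,D)$ is tight. Consequently, given also positive rationals $a,b$, it is undecidable whether $R_P(D)\le a\log b$.*

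To state the other results we must say what a formula is. A structure on $\mathbb R$ is *o-minimal* if every definable subset of $\mathbb R$ is a finite union of points and intervals. Call a set or function *tame* if it is first-order definable, with real parameters, in some o-minimal expansion of $\mathbb R_{\exp}=(\mathbb R,+,\cdot,<,\exp)$. Wilkie [17] proved that $\mathbb R_{\exp}$ is o-minimal. It stays so when all restricted analytic functions are added [16].

Thus every finite expression built from real constants, arithmetic, $\exp$, $\log$, case distinctions, and suprema or infima over finitely many real variables is tame. This includes every *finite-letter formula*: an optimization of entropies and mutual informations of a fixed number of source letters and auxiliary variables, on alphabets of fixed size.

**Theorem 2.** *There is a line segment $(P_t)_{0\le t\le1}$ of strictly positive stochastic matrices such that $(P_t,D)$ is tight exactly for $t\in\{0,1,\frac12,\frac14,\frac18,\dots\}$. Hence neither $P\mapsto R_P(D)$ nor $P\mapsto D_c(P)$ is tame.*

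The conclusion about $R$ holds already in the classical binary case. Write $R_p$ for the rate–distortion function of the binary symmetric Markov source, and put

$$\Psi(p,z)=h(p)-\min_{0\le D\le1}\{R_p(D)+D\log(1/z)\}.$$

**Theorem 3.** *For every fixed $\sigma>0$, as $p\to0$,*

$$
\Psi(p,p^\sigma)=p\log\frac{1+p^\sigma}{1-p^\sigma}
+p^2\log\frac1p\,\sum_{k\ge1}\max(2-k\sigma,0)+O_\sigma(p^2). \tag{2}
$$

*Consequently $(p,D)\mapsto R_p(D)$ is not tame, and has no finite-letter formula.*

These theorems do not exclude infinite series, limits over the block length, or auxiliary variables with unbounded alphabets. Formulas with such auxiliaries can express all of arithmetic [12].

### The idea

Theorems 1 and 2 adapt the undecidability argument of Grigore and Kiefer for selective monitoring [10, §4]. There, a Markov chain generates the input of a probabilistic automaton, and the observer's posterior carries out the automaton's computation. A benchmark of exactly known cost is optimal if and only if no word crosses the automaton's cutpoint. Our benchmark is (1).

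Their reduction needs a hidden chain: for non-hidden chains, their problem is solvable in polynomial time. Our source is not hidden. However, as in [10], a non-hidden chain has a nontrivial posterior once observations are skipped. Tightness is governed by a *signed* sum over all patterns of skipped observations, and the main work is to make this sum simulate an automaton.

Theorem 3 has a separate, direct proof.

## 2. A criterion for tightness

Let $0<D<1-1/q$ and $\theta=D/(q-1)$. For a word $y=y_1\cdots y_n$, define

$$
F(y)=\mathbb E\prod_{i=1}^n\big(\mathbf 1[X_i=y_i]-\theta\big)
=\sum_{I\subseteq[n]}(-\theta)^{|I|}\Pr[X_i=y_i\text{ for all }i\notin I].
$$

Here $I$ is the set of skipped positions. The next lemma is essentially classical [3, 8, 9, 18]. We include a proof because we need both directions.

**Lemma 4.** *$(P,D)$ is tight if and only if $F(y)\ge0$ for every word $y$.*

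*Proof.* Put $C_n(D)=H(X^n)-nR_n(D)$. This is the maximum of $H(X^n\mid Y^n)$ under the distortion constraint, and it is concave and nondecreasing in $D$. Splitting into $k$ blocks and using stationarity gives $C_{kn}(D)\le kC_n(D)$. Hence

$$
H(P)-C_n(D)/n\le R_P(D)\le R_n(D). \tag{3}
$$

This holds for every $D\in[0,1]$, and the outer terms differ by at most $(\log q)/n$.

Identify the alphabet with $\mathbb Z_q$ and set $Z_i=X_i-Y_i$. Then

$$
H(X^n\mid Y^n)=H(Z^n\mid Y^n)\le\sum_iH(Z_i)\le\sum_i\phi(\Pr[Z_i\ne0])\le n\phi(D).
$$

The function $\phi$ is strictly concave, and strictly increasing on $[0,1-1/q]$. So equality holds throughout exactly when the $Z_i$ are independent of each other and of $Y^n$, and take each nonzero value with probability $\theta$.

Therefore $C_n(D)=n\phi(D)$ exactly when the law of $X^n$ is $\nu W^{\otimes n}$ for some probability vector $\nu$. Here $W=(1-q\theta)\mathrm{Id}+\theta U$, and $U$ is the all-ones matrix. Since $W^{-1}=(\mathrm{Id}-\theta U)/(1-q\theta)$, the only candidate is

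$$\nu(y)=F(y)/(1-q\theta)^n,$$

whose entries sum to 1.

If $F\ge0$, then $C_n(D)=n\phi(D)$ for all $n$, and (1) is tight. Otherwise $C_n(D)<n\phi(D)$ for some $n$, and (3) makes (1) strict. ∎

Composing channels of the form $W$ multiplies their parameters $1-q\theta$, so tightness passes to smaller distortions. Each $F(y)$ is also continuous in $\theta$. Thus, in our range of $D$, tightness is equivalent to $D\le D_c(P)$.

From now on $\|\cdot\|$ is the $\ell_1$ norm. An *instance* of dimension $m$ over a finite alphabet $\Sigma$ consists of:

- a row vector $\alpha\in\mathbb R^m$ with $\|\alpha\|\le1$;
- stochastic $m\times m$ matrices $A_a$ for $a\in\Sigma$;
- a column vector $\eta\in[1,2]^m$.

Write $A_w$ for the product of the matrices along a word $w$. The instance is *nonnegative* if $\alpha A_w\eta\ge0$ for all $w\in\Sigma^*$.

**Proposition 5.** *Fix $\Sigma$, $m$ and a rational $\beta\in(0,1)$. There is $\theta_0>0$ with the following property. Suppose that*

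$$q\ge(3|\Sigma|+7)m+4,\qquad D\in\mathbb Q\cap(0,1-\beta],\qquad D/(q-1)\le\theta_0 .$$

*Then there is an affine map, with rational coefficients, from instances to strictly positive $q\times q$ stochastic matrices $P$, such that $(P,D)$ is tight exactly when the instance is nonnegative.*

Sections 3 and 4 prove this proposition.

## 3. From an automaton to a scalar recurrence

We simulate an instance by a scalar sequence $(s_t)$ whose increments $\delta_t=s_t-s_{t-1}$ list the coordinates of successive vectors.

The *control alphabet* is

$$\Gamma=\big((\Sigma\cup\{0\})\times[m]\big)\cup\{\mathsf T,\mathsf E\},\qquad 0\notin\Sigma .$$

Write $\langle a\rangle$ for the block $(a,1)\cdots(a,m)$. The intended words are $\langle0\rangle\langle a_1\rangle\cdots\langle a_k\rangle\mathsf T\mathsf E\cdots\mathsf E$. Such a word loads $\alpha$, applies the matrices, multiplies by $\eta$, and then repeats the resulting increment.

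The following pairs of consecutive letters are *legal*, and all others are *illegal*:

- $(a,j)(a,j+1)$ for $j<m$;
- $(a,m)(b,1)$ for $b\in\Sigma$, and $(a,m)\mathsf T$;
- $\mathsf{TE}$ and $\mathsf{EE}$;
- any letter followed by $(0,1)$.

Fix the constants

$$B=2m4^m,\qquad r=\frac1{100m},\qquad \Lambda=B+B/r,\qquad d=2m+|\Gamma|,$$

and let $L>0$ be a parameter. The state at time $t$ is the row vector

$$v_t=(s_t,s_{t-1},\dots,s_{t-2m+1};\,o_t)\in\mathbb R^{2m}\times\mathbb R^\Gamma=\mathbb R^d .$$

Write $s(v)$ for the first coordinate of $v$, and $\mathbf e$ for the first unit vector. Reading $y\in\Gamma$ at time $t$ updates the state by

$$
s_t=s_{t-1}+\ell_y+\Lambda\sum_{x:\ xy\text{ illegal}}o_{t-1}(x),
\qquad o_t(x)=(s_t+Ls_{t-1})\,\mathbf 1[x=y], \tag{4}
$$

where

$$
\begin{aligned}
\ell_{(0,j)}&=\tfrac18\alpha_js_{t-j}, &
\ell_{(a,j)}&=\tfrac18\sum_{i=1}^m\delta_{t-j-m+i}\,A_a(i,j)\quad(a\in\Sigma),\\
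\ell_{\mathsf T}&=\sum_{i=1}^m\delta_{t-1-m+i}\,\eta_i, &
\ell_{\mathsf E}&=\delta_{t-1}.
\end{aligned}
$$

Each $\ell_y$ is a linear function of $v_{t-1}$. We call the $\Lambda$-term in (4) the *penalty*. For $t\ge2$ it vanishes unless $y_{t-1}y_t$ is illegal.

Let $\mathcal K$ be the convex cone of states with $s_t>0$ and $|s_{t-i}|\le2^is_t$ for $0\le i<2m$. On $\mathcal K$, both $|\ell_y|$ and the norm of the first $2m$ coordinates are at most $Bs(v)$. Define also

$$\mathcal N=\{v:\ s(v)>0,\ \|v-s(v)\mathbf e\|\le(r/\Lambda)s(v)\}\subset\mathcal K .$$

**Lemma 6.** *Let $L>0$ and $v_0\in\mathcal N$ be arbitrary.*

1. *If the instance is not nonnegative, some word over $\Gamma$ produces $s_t<0$.*
2. *If the instance is nonnegative, every word over $\Gamma$ produces $s_t\ge s_{t-1}/2>0$ for all $t\ge1$.*

*Proof.* An intended word incurs no penalty. If it starts from a state with first coordinate 1, its successive blocks of increments are

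$$8^{-1}\alpha,\quad 8^{-2}\alpha A_{a_1},\quad\dots,\quad 8^{-k-1}\alpha A_w,\qquad w=a_1\cdots a_k. \tag{5}$$

From $\mathsf T$ onward, every increment equals $8^{-k-1}\alpha A_w\eta$. If this number is negative, enough copies of $\mathsf E$ make $s_t$ negative. By homogeneity, this proves part 1.

For part 2, cut the word before each occurrence of $(0,1)$ and in the middle of each illegal pair. We treat the pieces in order. As long as the claimed inequality has held, the state remains in $\mathcal K$.

*Pieces beginning with $(0,1)$.* Such a piece is a prefix of an intended word. Normalize the preceding value of $s$ to 1. By (5), the increments before $\mathsf T$ have total absolute value at most $1/7$. All later increments are nonnegative. The claim follows for this piece.

*All other pieces.* Call time $\tau$ *fresh* if $s_\tau>0$ and $|s_{\tau-i}|\le rs_\tau$ for $1\le i<2m$. Time 0 is fresh, and the penalty at time 1 has absolute value at most $rs_0$.

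Suppose $y_{\tau-1}y_\tau$ is illegal. The penalty at time $\tau$ is $\Lambda(s_{\tau-1}+Ls_{\tau-2})\ge\Lambda s_{\tau-1}$, so

$$s_\tau\ge(\Lambda-B)s_{\tau-1}=(B/r)s_{\tau-1}.$$

Thus the claim holds at time $\tau$, and $\tau$ is fresh.

It remains to treat a legal word without $(0,1)$ that is read after a fresh time $\tau$. Normalize $s_\tau=1$. The first step may have an additive error of size at most $r$, and the later steps have no penalty. We have $|\delta_\tau-1|\le r$, and all earlier increments stored in $v_\tau$ have size at most $2r$. If the word ends inside a block, complete that block; this does not change earlier values.

If the first letter is $\mathsf T$ or $\mathsf E$, the first increment is at least $1-4mr-r>0$. All later letters are $\mathsf E$ and repeat it, so we are done.

Otherwise the first letter is some $(a,j)$. Let $x=(\delta_{\tau-j+2},\dots,\delta_{\tau-j+m+1})$ be the corresponding block of increments.

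- If $j=1$, then $a\in\Sigma$, and $8x$ is within $2mr+8r\le0.1$ of the last row of $A_a$.
- If $j\ge2$, the first $j-1$ entries of $x$ are already stored, and the last of these is $\delta_\tau$. The other entries are computed from values $s_i$ with $i<\tau$. Including the error, they have total absolute value at most $2mr$. Hence $x$ is within $4mr=0.04$ of a standard basis vector.

In both cases a positive multiple of $x$ is within $0.1$ of a probability vector. Since $A_w\eta\in[1,2]^m$, it follows that $xA_w\eta>0$ for every $w$.

The later blocks have the form $8^{-|w|}xA_w$. So the increments after time $\tau$ and before $\mathsf T$ have total absolute value at most $0.02+1.1/7<1/4$. During this stage $s$ stays in $[3/4,5/4]$. From $\mathsf T$ onward it increases. This proves the claim. ∎

## 4. Realizing the recurrence by a Markov chain

We now prove Proposition 5. The construction hides a signed system under a dominant rank-one part, a device that goes back to Turakainen [15]. The additional constraint here is that each letter must determine the state of the chain.

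**Constants.** Put $\varepsilon=\beta r/(8\Lambda)$. Choose a rational $L>1+B+\Lambda$ and $\theta_0>0$ such that

$$
\Delta:=B/L+4|\Gamma|(1+\Lambda)\theta_0\le\frac{\beta\varepsilon}{4d}. \tag{6}
$$

In particular $B/L\le\varepsilon$ and $\theta_0<\beta$. Hence $q\theta=D+\theta<1$, so Lemma 4 applies.

The source alphabet is $\Gamma\sqcup J$, where $J$ consists of $N=q-|\Gamma|$ *filler letters*. The hypothesis on $q$ says exactly that $N\ge2(d-1)$. We assign to each letter $x$ a row vector $u_x\in\mathbb R^d$ with $s(u_x)=1$, and a linear functional $g_x$.

**Control letters.** Let $S$ shift the first $2m$ coordinates one place to the right, inserting 0 and dropping the last, and set the $o$-coordinates to 0. Let $\mathbf o_y$ be the unit vector of the coordinate $o(y)$. Let $f_y(v_{t-1})$ be the value $s_t$ in (4). Then (4) is the linear map

$$vM_y=f_y(v)\mathbf e+vS+\big(f_y(v)+Ls(v)\big)\mathbf o_y .$$

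Define

$$vG=s(v)\mathbf e-vS/L,\qquad u_y=\mathbf e+\mathbf o_y,\qquad g_y(v)=\theta\big(s(v)+f_y(v)/L\big).$$

Expanding gives the key identity

$$
g_y(v)u_y-\theta\,vG=(\theta/L)\,vM_y\qquad(y\in\Gamma). \tag{7}
$$

**Filler letters.** Put $k=\lfloor N/(2(d-1))\rfloor$, so that $N/(2k)\le2(d-1)$. Choose vectors $(\xi_j)_{j\in J}$ as follows. Each standard basis vector other than $\mathbf e$ occurs $k$ times, its negative occurs $k$ times, and the remaining $\xi_j$ are 0. Define

$$
b(v)=vG-\sum_{y\in\Gamma}g_y(v)u_y,\qquad
u_j=\mathbf e+\varepsilon\xi_j,\qquad
g_j(v)=\frac{s(b(v))}{N}+\frac{\langle b(v),\xi_j\rangle}{2k\varepsilon}.
$$

We have $\sum_j\xi_j=0$ and $\sum_j\langle b,\xi_j\rangle\xi_j=2k(b-s(b)\mathbf e)$. Therefore $\sum_jg_j(v)u_j=b(v)$, that is,

$$
\sum_{x\in\Gamma\sqcup J}g_x(v)u_x=vG. \tag{8}
$$

**The chain.** Set

$$P(x,x')=g_{x'}(u_x).$$

The first coordinate of (8) shows that the rows of $P$ sum to 1. The $u_x$ do not depend on the instance, and the $g_x$ depend on it affinely with rational coefficients. The same is therefore true of $P$.

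**Positivity.** Let $\mathcal K_L=\{v\in\mathcal K:\|o\|\le(1+2L)s(v)\}$. This convex cone contains $\mathcal N$ and every $u_x$. For $v\in\mathcal K_L$ with $s(v)=1$ and $y\in\Gamma$, we have $|f_y(v)|\le1+B+\Lambda(1+2L)$. Hence

$$
\|vG-\mathbf e\|\le B/L,\qquad |g_y(v)|\le2(1+\Lambda)\theta,\qquad \|b(v)-\mathbf e\|\le\Delta. \tag{9}
$$

With (6), this gives

$$
|Ng_j(v)-1|\le\Delta+2(d-1)\Delta/\varepsilon\le\beta/2\qquad(j\in J). \tag{10}
$$

Thus $P(x,j)>0$ for $j\in J$. Each $u_x$ has $\|o\|\le1$, so $|f_y(u_x)|\le1+B+\Lambda<L$. Thus $P(x,y)>0$ for $y\in\Gamma$ as well.

**The signed posterior.** For the stationary chain with matrix $P$, define

$$V(y_1\cdots y_t)=\mathbb E\Big[u_{X_t}\prod_{i=1}^t(\mathbf 1[X_i=y_i]-\theta)\Big].$$

Then $F(y)=s(V(y))$. By (8), for any letter $x$,

$$\mathbb E\big[u_{X_{t+1}}(\mathbf 1[X_{t+1}=x]-\theta)\,\big|\,X_t\big]=g_x(u_{X_t})u_x-\theta\,u_{X_t}G .$$

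The right side is linear in $u_{X_t}$. The Markov property therefore gives

$$
V(yx)=g_x(V(y))\,u_x-\theta\,V(y)G. \tag{11}
$$

We record three facts.

*(a) The initial vector $v_0=\mathbb E\,u_{X_0}$ lies in $\mathcal N$.* By convexity $v_0\in\mathcal K_L$, and $s(v_0)=1$. Stationarity and (8) give $v_0=v_0G$. By (9), $\|v_0-\mathbf e\|\le B/L\le r/\Lambda$.

*(b) A control letter performs the update (4), up to the positive factor $\theta/L$.* This follows from (7) and (11).

*(c) A filler letter maps $\mathcal K_L$ into $\mathcal N$.* Let $v\in\mathcal K_L$ with $s(v)=1$, and put $v'=g_j(v)u_j-\theta vG$. Since $N\theta\le D\le1-\beta$, estimates (9) and (10) give

$$s(v')=g_j(v)-\theta\ge\frac{\beta}{2N},\qquad
\|v'-s(v')\mathbf e\|\le g_j(v)\varepsilon+\frac{\theta B}{L}\le\frac{3\varepsilon}{N}.$$

The ratio of the second quantity to the first is at most $6\varepsilon/\beta<r/\Lambda$.

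**Conclusion.** If the instance is not nonnegative, then (a), (b) and Lemma 6(1) give a word with $F(y)<0$.

Suppose the instance is nonnegative. By Lemma 6(2), any run of control letters starting in $\mathcal N$ stays in $\mathcal K$. It also satisfies $\|o_t\|=s_t+Ls_{t-1}\le(1+2L)s_t$, so it stays in $\mathcal K_L$. By (c), the next filler letter returns the vector to $\mathcal N$. Induction from (a) shows that $V(y)\in\mathcal K_L$, and hence $F(y)>0$, for every word $y$.

Lemma 4 now completes the proof of Proposition 5. ∎

## 5. Proofs of Theorems 1 and 2

Each permitted choice of $(q,D)$ meets the distortion hypotheses of Proposition 5. For small $D$ take $\beta=1/2$. For prescribed $D$ take $\beta=1-D$ and $q$ large.

**Proof of Theorem 1.** We use the following result of Rote [14, Theorem 1(a)]. Given four positive rational doubly stochastic $7\times7$ matrices $A_a$ and a rational probability row vector $\pi$, it is undecidable whether some word $w$ satisfies $\pi A_we_1>1/7$. Here $e_1$ is the first unit column vector.

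Let $\mathbf 1$ be the all-ones column vector, and set

$$\alpha=\tfrac12\big(\tfrac17\mathbf 1^{\top}-\pi\big),\qquad \eta=\mathbf 1+e_1.$$

Double stochasticity gives $\alpha A_w\eta=\frac12(\frac17-\pi A_we_1)$. So nonnegativity of rational instances is undecidable for $|\Sigma|=4$ and $m=7$. Proposition 5 reduces this problem to tightness, for $q\ge19\cdot7+4=137$.

For the last assertion, the stationary distribution of $P$ is rational. Thus $H(P)-\phi(D)$ is a rational linear combination of logarithms of positive rationals. It can be effectively rewritten as $a\log b$ with positive rationals $a,b$. By (1), tightness is equivalent to $R_P(D)\le a\log b$. ∎

**Proof of Theorem 2.** Take $m=4$ and a single matrix $A$. States 3 and 4 are absorbing. States 1 and 2 stay put with probabilities $1/2$ and $1/4$ respectively, and otherwise move to state 3. For $t\in[0,1]$, put

$$\alpha_t=\tfrac13\big(-\tfrac{3t}2,\ \tfrac12,\ \tfrac{t-1}2,\ t\big),\qquad \eta_t=(2,2,1,1+t)^{\top}.$$

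Then $\|\alpha_t\|=(1+2t)/3\le1$ and $A^k\eta_t=(1+2^{-k},\,1+4^{-k},\,1,\,1+t)^\top$. Therefore

$$\alpha_tA^k\eta_t=\tfrac13(t-2^{-k})(t-2^{-k-1}).$$

This is nonnegative for all $k\ge0$ exactly when $t\in\{0,1,\frac12,\frac14,\dots\}$. Proposition 5 maps these instances to the required line segment.

If $R_P(D)$ or $D_c(P)$ were tame, this countably infinite set would be definable in an o-minimal structure, which is impossible. ∎

## 6. Proof of Theorem 3

Fix $\sigma>0$; implied constants may depend on it. Put

$$z=p^\sigma,\qquad \kappa=\sum_{j\in\mathbb Z}z^{|j|}=\frac{1+z}{1-z},\qquad c_k=\max(1,z^k/p^2),\qquad K=\lceil2/\sigma\rceil .$$

Take $p$ small enough that $\kappa^2\le2$. We have $\log c_k=\max(2-k\sigma,0)\log(1/p)$, which vanishes for $k\ge K$. So (2) is the statement

$$
\Psi(p,z)=p\log\kappa+p^2\sum_{k\le K}\log c_k+O(p^2). \tag{12}
$$

For $x\in\{0,1\}^n$, let $T(x)=\{i\in[n-1]:x_i\ne x_{i+1}\}$ be its set of transitions. The law $\mu$ of $X^n$ is proportional to $(p/(1-p))^{|T(x)|}$. The events $i\in T(X^n)$ are independent and have probability $p$.

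We use the standard variational identity [5, 6]

$$\min_{Y^n}\big\{I(X^n;Y^n)+\log(1/z)\,\mathbb E\,d_H(X^n,Y^n)\big\}
=\min_Q\mathbb E\Big[-\log\sum_yQ(y)z^{d_H(X^n,y)}\Big],$$

where $Q$ ranges over distributions on $\{0,1\}^n$. It follows by writing $I(X^n;Y^n)$ as the least expected divergence of the conditional law of $Y^n$ from some $Q$, and then minimizing over that conditional law first. By (3), $R_n\to R_p$ uniformly, so

$$
\Psi(p,z)=\lim_n\frac1n\max_Q\ \mathbb E\log\frac{\sum_yQ(y)z^{d_H(X^n,y)}}{\mu(X^n)}. \tag{13}
$$

### Lower bound

Take $Q=\mu$. Call $i\in T(x)$ a *single* if no other element of $T(x)\cup\{0,n\}$ lies within distance $2K$ of it. For $k\le K$, call $\{i,i+k\}\subseteq T(x)$ a *$k$-pair* if no other element of $T(x)\cup\{0,n\}$ lies within distance $2K$ of either member.

Restrict the sum in (13) to words $y$ obtained from $x$ by the following choices:

- Move each single by some $j\in[-K,K]$. This changes $|j|$ letters and preserves the number of transitions.
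- For each $k$-pair, keep or erase the run between its members. Erasing changes $k$ letters and removes two transitions.

These operations affect disjoint positions, and distinct choices give distinct words. So the ratio in (13) is at least

$$\Big(\sum_{|j|\le K}z^{|j|}\Big)^{\#\text{singles}}\ \prod_{k\le K}\Big(1+z^k\frac{(1-p)^2}{p^2}\Big)^{\#k\text{-pairs}}.$$

The logarithm of the first base is $\log\kappa-O(p^2)$, because $z^K\le p^2$. The logarithm of the $k$-th base in the product is at least $\log c_k-O(p)$.

As $n\to\infty$, the expected number of singles per position tends to $p(1-p)^{4K}=p-O(p^2)$. For $k$-pairs it tends to $p^2(1-p)^{4K+k-1}=p^2-O(p^3)$. Since $\log\kappa=O(1)$ and $\log c_k=O(\log(1/p))$, this proves "$\ge$" in (12).

### Upper bound

Define

$$\gamma(x)=\kappa^{|T(x)|}\prod_{\substack{i<j\\ i,j\in T(x)}}c_{j-i},\qquad Z(y)=\sum_x\frac{z^{d_H(x,y)}}{\gamma(x)}.$$

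For every $Q$, Jensen's inequality gives

$$
\mathbb E\log\frac{\sum_yQ(y)z^{d_H(X^n,y)}}{\mu(X^n)}\le\mathbb E\log\gamma(X^n)+\log\max_yZ(y).
$$

By independence of the transitions, $\frac1n\mathbb E\log\gamma(X^n)\to p\log\kappa+p^2\sum_k\log c_k$. It therefore suffices to prove, uniformly in $y$, that

$$
Z(y)\le4e^{O(np^2)}. \tag{14}
$$

Fix $y$ and write $T=T(y)$. A word $x$ is determined by the maximal intervals $(i,j]$, with $0\le i<j\le n$, on which it differs from $y$. Distinct intervals have no common endpoint. The set $T(x)$ is obtained from $T$ by toggling all endpoints that lie in $[n-1]$.

Give each interval a weight, using the first applicable row:

| Interval $(i,j]$ | Weight |
|---|---|
| $i=0$ or $j=n$ | $\kappa z^{j-i}$ |
| no endpoint in $T$ | $z^{j-i}/c_{j-i}=\min(z^{j-i},p^2)$ |
| one endpoint in $T$ | $z^{j-i}$ |
| both endpoints in $T$ | $\kappa^2z^{j-i}$ |

Then $z^{d_H(x,y)}/\gamma(x)$ is at most $\kappa^{-|T|}$ times the product of the weights of its intervals. Indeed, each removed transition contributes $\kappa$ and each new one contributes $\kappa^{-1}$. An interval in the second row creates two transitions, which contribute $c_{j-i}$ to $\gamma(x)$. All other factors $c_k$ are at least 1.

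We now sum over families of intervals, dropping some of the disjointness constraints.

*First row.* At most one interval starts at 0, and at most one ends at $n$. These contribute a factor of at most $(1+\kappa z/(1-z))^2\le4$.

*Second row.* These contribute a factor of at most

$$\exp\Big(n\sum_{k\ge1}\min(z^k,p^2)\Big)=e^{O(np^2)}.$$

*Last two rows.* Assign each interval to its leftmost endpoint in $T$. Each $i\in T$ receives at most one interval. Put

$$a_i=\sum_{j\in T,\ j>i}z^{j-i},\qquad b_i=\sum_{j\in T,\ j<i}z^{i-j}.$$

The choices at $i$, including the choice of no interval, have total weight at most

$$
1+\sum_{j\in\mathbb Z\setminus T}z^{|j-i|}+\kappa^2a_i
=\kappa+(\kappa^2-1)a_i-b_i
\le\kappa+a_i-b_i
\le\kappa\,e^{(a_i-b_i)/\kappa}.
$$

Since $\sum_{i\in T}a_i=\sum_{i\in T}b_i$, the product over $i\in T$ is at most $\kappa^{|T|}$. This cancels the factor $\kappa^{-|T|}$. We have proved (14), and hence (2).

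### No tame formula

Suppose $(p,D)\mapsto R_p(D)$ were definable in an o-minimal expansion of $\mathbb R_{\exp}$. Minima and limits over a real variable are first-order definable, and $p^\sigma=\exp(\sigma\log p)$. So the function

$$
\sigma\longmapsto\lim_{p\downarrow0}\frac{\Psi(p,p^\sigma)-p\log\frac{1+p^\sigma}{1-p^\sigma}}{p^2\log(1/p)}
=\sum_{k\ge1}\max(2-k\sigma,0)
$$

would be definable on $(0,\infty)$. So would its set of points of non-differentiability, which is $\{2/k:k\ge1\}$. This set is not a finite union of points and intervals, a contradiction. ∎

The corner at $\sigma=2/k$ marks where it becomes worthwhile to erase runs of length $k$. There is one such transition for every $k$, and a finite-letter formula can produce only finitely many.
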